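# The weak local semicircle law by one integration by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the weak local semicircle law in the form stated by von Soosten and Warzel. It uses one integration by parts, Hoeffding's inequality, and one linear inequality. It needs no minors, concentration of quadratic forms, expansions, stochastic flow, or induction on scales. It also removes the Lipschitz hypothesis, replaces the factor $N^\varepsilon$ by $(\log N)^{5/2}$, and gives failure probability $e^{-N\eta}$.

## 1. The result

Let $\varrho>0$ be a probability density on $\mathbb R$ with mean $0$ and variance $1$. Assume that its Stein kernel is bounded:
$$
a(h):=\frac1{\varrho(h)}\int_h^\infty t\,\varrho(t)\,dt\le\alpha\qquad(h\in\mathbb R).
$$
Let $H$ be a real symmetric $N\times N$ matrix, $N\ge2$, such that the variables $\sqrt N H_{ij}$, $i\le j$, are independent with density $\varrho$. For $\operatorname{Im}z>0$ put
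$$
G(z)=(H-z)^{-1},\qquad s(z)=\frac1N\operatorname{Tr}G(z),\qquad Q(z)=s(z)^2+z\,s(z)+1 .
$$
The Stieltjes transform $m(z)$ of the semicircle law is the root of $m^2+zm+1=0$ with $\operatorname{Im}m>0$.

**Theorem 1.** *Fix $\kappa,\theta\in(0,1)$. Let $\eta=N^{-1+\theta}$ and $D=[-2+\kappa,2-\kappa]+\mathrm i[\eta,1]$. For all large $N$, with probability at least $1-e^{-N\eta}$,*
$$
\sup_{z\in D}|s(z)-m(z)|\le \frac{C\alpha}{\sqrt\kappa}\,\frac{(\log N)^{5/2}}{\sqrt{N\eta}},
$$
*where $C$ is an absolute constant.*

In particular, for all $\varepsilon,q>0$ and large $N$, the supremum exceeds $N^\varepsilon/\sqrt{N\eta}$ with probability at most $N^{-q}$. This is Theorem 1.2 of von Soosten and Warzel [1], who also assume that $a$ is Lipschitz.

### Previous work

The local law down to scales near $1/N$ is due to Erdős, Schlein and Yau [2]. It is now known with the optimal rate $(N\eta)^{-1}$ [3, 4] and under weak moment assumptions [5, 6]. Existing proofs for non-Gaussian entries follow three routes.

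- **Schur complement.** This is the route of [2], streamlined in [7, §5.2], [8] and [9, §5], and it is the most elementary of the three. One compares $H$ with its minors and applies a large deviation bound for quadratic forms. The resulting equation is useful only where a denominator is already known not to be small. This is established by induction or continuity in $\operatorname{Im}z$.
- **Expansion in single entries.** Cumulant expansions [10] or resolvent expansions [11] replace the Schur complement. The estimates of [10] require a priori bounds on the entries of $G$, which are bootstrapped.
- **Flows.** The proof in [1] avoids the bootstrap. It uses a martingale with prescribed marginals, Itô calculus along stopped random characteristics, minors, and an inversion of the flow. The zigzag strategy [12] alternates a flow with a comparison argument.

For the Gaussian ensembles, integration by parts alone suffices. Bourgade, Mody and Pain [13] obtain optimal local laws for $\beta$-ensembles from the resulting loop equations.

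### What is new

We show that the Gaussian argument extends to the ensembles of [1] with two short additions. Integration by parts produces one extra term,
$$
\frac1{N^2}\sum_{i,j}\big(a(\sqrt N H_{ij})-1\big)\,G_{ii}G_{jj}.
$$
Its coefficients are centred and independent up to symmetry, but $G$ depends on them.

1. We bound this bilinear form *for all possible resolvent diagonals at once*. The dependence then becomes irrelevant, so no minors are needed. With $L=1+N^{-1}\operatorname{Tr}|G|$, the result is $|Q|\lesssim\delta L^2$, where $\delta\approx\sqrt{\log N/(N\eta)}$. No a priori information enters.
2. Conversely, $L\lesssim(1+|Q|^{1/2})\log N$. Together the two bounds give a *linear* inequality for $L$ with a small coefficient, so no bootstrap is needed.

The precise forms of these bounds are (6) and (7) below. The only result we quote is Hoeffding's inequality [14]: for independent $X_r\in[0,\alpha]$, real numbers $c_r$, and $\delta>0$,
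$$
\mathbb P\Big(\sum_r c_r(X_r-\mathbb EX_r)>\delta\Big)\le\exp\Big(-\frac{2\delta^2}{\alpha^2\sum_r c_r^2}\Big).
$$

## 2. Proof

Fix an integer $1\le k\le N$ and an even integer $p\ge k$. For Theorem 1 we will take $k=\lfloor N\eta\rfloor$ and $p=4k$. Write $\|X\|_p=(\mathbb E|X|^p)^{1/p}$ and
$$
\ell=\log(2N),\qquad \delta=\frac{\alpha\sqrt{5p\ell}}{k},\qquad D_k=[-2,2]+\mathrm i\,[k/N,1].
$$

**Proposition 2.** *If $160\,\delta\ell^2\le1$, then*
$$
\mathbb P\Big(\sup_{D_k}|Q|>10^4\,\delta\ell^2\Big)\le e^{-p/2}.
$$

We first recall Stein's identity [15]. Since $\varrho$ is centred, $a\varrho$ is nonnegative and vanishes at $\pm\infty$. Its derivative is $-h\varrho(h)$, and Fubini's theorem gives $\int a\varrho=\int h^2\varrho=1$. Thus the variables
$$
a_{ij}=a(\sqrt NH_{ij}),\qquad i\le j,
$$
are independent, lie in $[0,\alpha]$, and have mean $1$. In particular $\alpha\ge1$. Let $\partial_{ij}$ be the derivative in the variable $H_{ij}=H_{ji}$. For smooth bounded $f$ with bounded first derivatives, integration by parts gives
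$$
\mathbb E[H_{ij}f(H)]=\frac1N\,\mathbb E[a_{ij}\,\partial_{ij}f(H)].\tag{1}
$$

### Step 1. A union bound

Let $B$ be the symmetric matrix with entries $a_{ij}-1$, and set
$$
K=\Big\{u\in\mathbb R^N:\ \sum_i|u_i|\le1,\ \ \max_i|u_i|\le\frac1k\Big\},
\qquad
\Delta=\max_{u,v\in K}|u^{\mathsf T}Bv|.
$$
Clearly $\Delta\le\alpha$. We claim that
$$
\mathbb P(\Delta>\delta)\le(2N)^{-3p}.\tag{2}
$$

Let $V\subset K$ consist of the vectors with $k$ entries equal to $\pm1/k$ and all others zero. A linear function $u\mapsto u\cdot b$ attains its maximum over $K$ on $V$: put weight $1/k$, with the matching sign, on each of the $k$ largest $|b_i|$. Applying this to $u$ and then to $v$ gives $\Delta=\max_{u,v\in V}u^{\mathsf T}Bv$.

For fixed $u,v\in V$ we have
$$
u^{\mathsf T}Bv=\sum_{i\le j}c_{ij}(a_{ij}-1),\qquad \sum_{i\le j}c_{ij}^2\le2\sum_{i,j}u_i^2v_j^2=\frac2{k^2}.
$$
By Hoeffding's inequality, $u^{\mathsf T}Bv>\delta$ has probability at most $e^{-\delta^2k^2/\alpha^2}=(2N)^{-5p}$. There are at most $(2N)^{2k}\le(2N)^{2p}$ pairs $u,v$, and (2) follows.

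### Step 2. Integration by parts

Fix $x\in[-2,2]$. With $\lambda_1,\dots,\lambda_N$ the eigenvalues of $H$, put
$$
L=1+\frac1N\sum_n\frac1{|\lambda_n-x-\mathrm ik/N|},\qquad\text{so that }1\le L\le2N.
$$
Let $z=x+\mathrm iy$ with any $y\in[k/N,1]$. The numbers $|\lambda_n-z|^{-1}$ are at most $N/k$, and their sum is at most $N(L-1)$. Hence $|2s+z|\le3L$, and the spectral theorem gives
$$
|G_{ii}|\le\frac Nk,\qquad
\sum_i|G_{ii}|\le NL,\qquad
\sum_{i,j}|G_{ij}|^2\le\frac{N^2L}{k},\qquad
\sum_{i,j}|(G^2)_{ij}|^2\le\frac{N^4L}{k^3}.\tag{3}
$$
By the first two bounds, the real and imaginary parts of the vector $(G_{ii}/(NL))_i$ belong to $K$. Therefore, for every realization of $H$,
$$
\Big|\frac1{N^2}\sum_{i,j}B_{ij}G_{ii}G_{jj}\Big|\le4\Delta L^2.\tag{4}
$$

Since $HG=I+zG$ and $G$ is symmetric,
$$
Q=\frac1{N^2}\sum_{i,j}G_{ii}G_{jj}+\frac1N\sum_{i,j}H_{ij}G_{ij}.
$$
Multiply by $F=Q^{p/2-1}\overline Q^{\,p/2}$, take expectations, and apply (1) to $f=G_{ij}F$. This is allowed because $G$ has operator norm at most $N$. Using $\partial_{ij}G_{ij}=-G_{ii}G_{jj}-\mathbf 1_{i\ne j}G_{ij}^2$, we obtain the exact identity
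$$
\mathbb E|Q|^p=\frac1{N^2}\,\mathbb E\Big[-F\sum_{i,j}B_{ij}G_{ii}G_{jj}
-F\sum_{i\ne j}a_{ij}G_{ij}^2
+\sum_{i,j}a_{ij}G_{ij}\,\partial_{ij}F\Big].\tag{5}
$$
Also $\partial_{ij}Q=(2s+z)\,\partial_{ij}s$ and $|\partial_{ij}s|\le\frac2N|(G^2)_{ij}|$, so
$$
|\partial_{ij}F|\le\frac{6pL}{N}\,|Q|^{p-2}\,|(G^2)_{ij}|.
$$
Bound the first sum in (5) by (4), the second by (3), and the third by (3) and Cauchy–Schwarz. This gives
$$
\mathbb E|Q|^p\le\mathbb E\Big[\Big(4\Delta L^2+\frac{\alpha L}{k}\Big)|Q|^{p-1}\Big]
+\frac{6\alpha p}{k^2}\,\mathbb E\big[L^2|Q|^{p-2}\big].
$$
For nonnegative numbers, $X^2\le bX+c^2$ implies $X\le b+c$. Hölder's inequality therefore yields
$$
\|Q\|_p\le4\|\Delta L^2\|_p+\frac{\alpha+\sqrt{6\alpha p}}{k}\,\|L\|_p .
$$
The last fraction is at most $2\delta$. Splitting according to whether $\Delta\le\delta$ and using (2), we also have
$$
\|\Delta L^2\|_p\le\delta\|L\|_{2p}^2+\alpha(2N)^2(2N)^{-3}\le2\delta\|L\|_{2p}^2 .
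$$
Since $L\ge1$, we conclude that
$$
\|Q(x+\mathrm iy)\|_p\le10\,\delta\,\|L\|_{2p}^2\qquad\text{for all }y\in[k/N,1].\tag{6}
$$

### Step 3. A linear inequality

For real $d$, let $r=|d-\mathrm ik/N|$. Since $r\ge|d|$ and $r\ge k/N$,
$$
\frac1r=\int_r^\infty\frac{dy}{y^2}
\le2\int_{k/N}^\infty\frac{dy}{d^2+y^2}
\le2+2\int_{k/N}^1\frac{dy}{d^2+y^2}.
$$
Averaging over $d=\lambda_n-x$ turns the last integrand into $\operatorname{Im}s(x+\mathrm iy)/y$. Moreover $|s|\le3+|Q|^{1/2}$, because $(s+z/2)^2=Q+z^2/4-1$ and $|z|^2\le5$. Hence
$$
L\le3+2\int_{k/N}^1\Big(3+|Q(x+\mathrm iy)|^{1/2}\Big)\frac{dy}{y}.\tag{7}
$$
Take $L^{2p}$ norms, use Minkowski's inequality, and insert (6). Since $160\,\delta\ell^2\le1$,
$$
\|L\|_{2p}\le9\ell+2\ell\sqrt{10\delta}\,\|L\|_{2p}\le9\ell+\tfrac12\|L\|_{2p}.
$$
As $L$ is bounded, it follows that $\|L\|_{2p}\le18\ell$. Now (6) gives
$$
\|Q(z)\|_p\le3240\,\delta\ell^2\qquad\text{for all }z\in D_k.\tag{8}
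$$

### Conclusion

*Proof of Proposition 2.* By (8) and Markov's inequality, at each $z\in D_k$ the bound $|Q(z)|\le3240\,e\,\delta\ell^2$ fails with probability at most $e^{-p}$. Apply this on an $N^{-4}$-net of $D_k$ with at most $10N^8\le e^{8\ell}$ points. On $D_k$ we have $|Q'|=|(2s+z)s'+s|\le6N^3$, so passing from the net to all of $D_k$ costs at most $6/N\le6\delta$. Thus $\sup_{D_k}|Q|\le10^4\delta\ell^2$ outside an event of probability $e^{8\ell-p}$. Finally, $k\le p$ and $\delta\le1/160$ imply $p\ge16\ell$, so this probability is at most $e^{-p/2}$. ∎

*Proof of Theorem 1.* Take $k=\lfloor N\eta\rfloor$ and $p=4k$. Then $D\subset D_k$, $p/2\ge N\eta$, and
$$
\delta\ell^2=\sqrt{20}\,\alpha\,\ell^{5/2}k^{-1/2}\to0,
$$
so Proposition 2 applies for large $N$. It remains to use the factorization
$$
Q=(s-m)(s+z+m).
$$
For $z\in D$, the number $w=z+2m$ satisfies $w^2=z^2-4$, so $(\operatorname{Im}w)^2\ge-\operatorname{Re}(w^2)\ge2\kappa$. Since $s$, $z$ and $m$ lie in the upper half-plane,
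$$
\operatorname{Im}(s+z+m)\ge\tfrac12\operatorname{Im}w\ge\sqrt{\kappa/2}.
$$
Hence $|s-m|\le\sqrt{2/\kappa}\,|Q|$ on $D$, and the theorem follows. ∎

## 3. A sub-Gaussian tail

The parameter $p$ was left free, and this gives a stronger statement with no further work.

**Corollary 3.** *There are absolute constants $c,C>0$ such that, for integers $1\le k\le N$ and $C\alpha\ell^{5/2}k^{-1/2}\le t\le1$,*
$$
\mathbb P\Big(\sup_{D_k}|Q|>t\Big)\le\exp\Big(-\frac{c\,t^2k^2}{\alpha^2\ell^5}\Big).
$$

*Proof.* Let $p_0=t^2k^2/(5\cdot10^8\alpha^2\ell^5)$, which is at least $2k$ if $C$ is large. Let $p$ be the largest even integer not exceeding $p_0$. Then $p\ge p_0/2\ge k$ and $10^4\delta\ell^2\le t\le1$. Apply Proposition 2. ∎

In this range of $t$, deviations of $s-m$ of size $t$ in the bulk thus have a tail with exponent $(N\eta t)^2$, up to logarithms. This is the exponent obtained for the Gaussian ensembles in [13].

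## 4. Scope and credit

The proof uses the bounded Stein kernel assumed in [1], so it does not cover discrete entries. It does not give the optimal rate $(N\eta)^{-1}$ or the entrywise law. Neither is part of the theorem of [1].

Several ingredients have precedents.

- Viewing $(a_{ij})$ as a bounded random variance profile and applying Hoeffding's inequality to it comes from [1]. There it is done one row at a time, conditionally on a minor.
- Estimating high moments self-consistently by integration by parts goes back to He and Knowles [16] and Lee and Schnelli [17]; see also [10, 13].
- The union bound over sparse vectors is a standard device in random graph theory and compressed sensing.
- Controlling $\operatorname{Tr}|G|$ by local eigenvalue densities appears already in [2]. An integral representation of $|G|$ in terms of $\operatorname{Im}G$ is used in [18].

To my knowledge, the new steps are the uniform bound (4) over resolvent diagonals and the resulting linear closure (6)–(7).
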